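\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\err}{\widehat{\mathrm{err}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Error Bars from the Sketch Alone:\\ Inference for Randomized Low-Rank Approximation and Trace Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-10mm}

\noindent\textbf{Abstract} We consider the problem of measuring the error of a randomized SVD or Nystr\"om approximation, and the trace of a positive semidefinite matrix, using only the matrix--vector products that built the approximation. The available leave-one-out estimators average dependent terms and come without a coverage guarantee. We give a closed-form estimate and standard error for Gaussian sketches and prove that the studentized error is asymptotically normal. The only condition is that one spectral quantity, an effective number of test vectors, diverges. Without this condition the studentized error is still bounded in probability. We also prove that the XNysTrace estimator is asymptotically normal, and find the exact factor by which its leave-one-out error estimate is too small. This factor is unbounded in general.

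\section{Introduction}

Let $A$ be a positive semidefinite matrix that can be accessed only through matrix--vector products, and let $\Omega=(\omega_1,\dots,\omega_m)$ have independent standard normal entries, with $2\le m<\operatorname{rank}A$. The products $A\Omega$ determine the Nystr\"om approximation
\[
\hat A=A\Omega(\Omega^\top A\Omega)^{-1}\Omega^\top A .
\]
Our target is the size of what this approximation misses:
\begin{equation}\label{eq:target}
\tau=\tr R,\qquad R=A-\hat A .
\end{equation}

This quantity appears in several basic computations. It is the trace-norm error of $\hat A$. When $A=B^\top B$, it is the squared Frobenius error of the randomized SVD of $B$ \citep{hmt}. It is also the only unknown part of $\tr A$, which is needed for partition functions, network statistics and generalized cross-validation. The products often dominate the cost of these computations. We therefore ask for an interval $\widehat C$, computed with no further products, such that
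\begin{equation}\label{eq:coverage}
\Prob(\tau\in\widehat C)\to1-\alpha .
\end{equation}

The difficulty is that $R\Omega=0$, so the test vectors that built the approximation see no error. One can set aside independent test vectors, but these then contribute nothing to the approximation. \citet{et} and \citet{etw} avoid the split by leaving out one column at a time. Their estimators are accurate and cheap. To our knowledge, however, no limit law is known for them, and it has remained open how to attach calibrated error bars when every product is used in the approximation.

We solve this problem for Gaussian sketches. Two traces computed from $(\Omega,A\Omega)$ give an interval satisfying \eqref{eq:coverage} whenever a spectral quantity $D\le m$ diverges. No assumption is made on the dimension, the condition number or the eigenvalue gaps. The interval is asymptotically as short as the one that $D$ additional independent test vectors would give. The same analysis shows that the error estimate of the XNysTrace algorithm is too small by the factor $\sqrt{m/D}$. Its nominal $95\%$ normal interval has limiting coverage $83\%$ for eigenvalues $k^{-2}$, $67\%$ for eigenvalues $k^{-4}$, and $0$ for eigenvalues $e^{-\sqrt k}$. Our standard error restores the nominal level in all three cases.

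\paragraph{Related work.}
Monte Carlo trace estimation goes back to \citet{girard} and \citet{hutch}. Its terms are independent, so classical intervals apply \citep{mt}. The error certificates of \citet{hmt} and the variance-reduced trace estimators of \citet{meyer} and \citet{pck} keep this independence by reserving test vectors. \citet{lopes} bootstrap the errors of sketched singular values and vectors, which are different targets.

The closest works are \citet{et} and \citet{etw}. The first gives a leave-one-out estimator that is unbiased for the mean squared error of a sketch with $m-1$ columns. The second introduces XTrace and XNysTrace, bounds their variances, and expresses the mean of their squared error estimate through an unknown correlation. \citet[Section~15.3]{thesis} observes numerically that this correlation can make the XTrace error estimate too small. \citet{lpp} give error estimators for the generalized Nystr\"om method. \citet{hallman} argues that a trace estimator should not depend on the basis chosen for the test vectors. Our estimator is invariant under rotations of this basis.

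Central limit theorems for cross-validation are available for stable algorithms \citep{az,bayle}. The usual standard error is valid when one observation changes the other terms by $o(m^{-1/2})$ standard deviations. Our problem is typically at or beyond that boundary, although we use the leave-two-out comparisons of this literature for laws of large numbers. For normality we combine Stein's method with Gaussian integration by parts, following \citet{chatterjee} and \citet{np}. \citet{bz} use this combination to studentize Gaussian divergences in regression. The fixed-point equation that defines $D$ is familiar from first-order approximations of sketching and regression errors \citep{dllm,cm}. We prove the version that we need.

\paragraph{Notation.}
The positive eigenvalues of $A$ are $\lambda_1\ge\dots\ge\lambda_N$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\Phi$ for the standard normal distribution function, and $z=\Phi^{-1}(1-\alpha/2)$. For a set $J$ of column indices, $R_J$ is the residual of the sketch with those columns deleted, and $R_i=R_{\{i\}}$. Limits are taken along arbitrary sequences of pairs $(A,m)$, and $X\simeq Y$ means that $X/Y\to1$ in probability.

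\section{Methods}

\subsection{Reduction to a Single Residual Trace}

Since $\tr\hat A$ is observed, an interval for $\tau$ is also an interval for $\tr A=\tr\hat A+\tau$ after a shift. Now let $B$ be any real matrix. The randomized SVD finds an orthonormal basis $Q$ for the range of $Y=B\Omega$ and then computes $Q^\top B$. For $A=B^\top B$ we have $\hat A=B^\top QQ^\top B$, and hence
\[
\tau=\|B-QQ^\top B\|_F^2 .
\]
It therefore suffices to study \eqref{eq:target}.

\subsection{A First Attempt: Leave-one-out Standard Errors}

The matrix $R_i$ is independent of $\omega_i$, so $a_i=\omega_i^\top R_i\omega_i$ is unbiased for $\tr R_i$. The estimator of \citet{et} for the squared error of the randomized SVD is $\bar a=m^{-1}\sum_ia_i$. XNysTrace and its error estimate \citep{etw} are
\begin{equation}\label{eq:xnys}
\hat t_i=\tr(A-R_i)+a_i,\qquad
\hat t=\frac1m\sum_{i=1}^m\hat t_i,\qquad
\err^{\,2}=\frac1{m(m-1)}\sum_{i=1}^m(\hat t_i-\hat t)^2 .
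\end{equation}
The last formula treats the $\hat t_i$ as uncorrelated. A correlation of order $1/m$ is enough to invalidate it, and such a correlation should be expected. A sketch is useful because each column removes an appreciable part of the residual, and this changes all the other terms.

\subsection{The Correction: A Closed-form Pivot}

Define
\[
M=(\Omega^\top A\Omega)^{-1},\qquad U=A\Omega M,\qquad S=U^\top U,\qquad \mu=\tr M,\qquad s=\tr S .
\]

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Algorithm 1: Confidence interval from a sketch}

\textbf{Input:} $\Omega$, $A\Omega$ and a level $\alpha$.
\begin{enumerate}
\item Compute $\mu=\tr M$ and $s=\|A\Omega M\|_F^2$.
\item Set $\displaystyle\hat\tau=\frac{m+s}{\mu}$ and $\displaystyle\hat\sigma=\frac{\sqrt{2s(1+s)}}{\mu}$.
\end{enumerate}
\textbf{Output:} $\widehat C=[\hat\tau-z\hat\sigma,\ \hat\tau+z\hat\sigma]$ for $\tau$, and $\tr\hat A+\widehat C$ for $\tr A$.
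\end{minipage}}
\end{center}

The construction rests on the fact that $m+s-\tau\mu$ is the Gaussian divergence of the map $\Omega\mapsto U$, and $\tau$ is its only unobserved ingredient. Its fluctuations have squared scale $2s+2s^2$. The estimate $\err$ captures the first term and misses the second.

\begin{remark}
(Randomized SVD) For $A=B^\top B$ we have $\mu=\|Y^+\|_F^2$ and $s=\|(Y^+Q)(Q^\top B)\|_F^2$, where $Y^+$ is the pseudoinverse. Both are available without further access to $B$.
\end{remark}

\section{Asymptotic Normality and Coverage}

For $t>0$ let
\[
\df(t)=\sum_{k=1}^N\frac{\lambda_kt}{1+\lambda_kt},\qquad
d(t)=t\df'(t)=\sum_{k=1}^N\frac{\lambda_kt}{(1+\lambda_kt)^2}.
\]
Let $t_m$ solve $\df(t_m)=m$. We call $D=d(t_m)$ the \emph{effective number of test vectors}. It satisfies $0<D\le\min(m,N-m)$. The studentized error is
\[
T=\frac{\hat\tau-\tau}{\hat\sigma}.
\]

\begin{theorem}\label{th:main}
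Along any sequence of pairs $(A,m)$ with $D\to\infty$,
\[
\sup_{x\in\mathbb R}|\Prob(T\le x)-\Phi(x)|\to0 .
\]
Moreover,
\begin{equation}\label{eq:scales}
\frac m{1+s}\simeq D,\qquad
\hat\sigma^2\simeq\frac{2\|R\|_F^2}{D},\qquad
\frac{D\hat\sigma}{\tau}=\sqrt{2(1-D/m)}+o_P(1).
\end{equation}
\end{theorem}

The main steps are described in Section~\ref{sec:steps}, and the proof is completed in Appendix~\ref{app:final}. Because the sequence is arbitrary, the convergence is uniform over all pairs with large $D$.

\begin{remark}\label{rem:examples}
(Size of $D$) For $A=I_N$ we have $D=m(1-m/N)$. For $\lambda_k=k^{-p}$ with $p>1$, $m\to\infty$ and $N/m\to\infty$, comparison of the sums with integrals gives $D/m\to1/p$. For $\lambda_k=e^{-\sqrt k}$ and $N\ge2m$, it gives $D/\sqrt m\to2$. By \eqref{eq:scales}, the sketch itself supplies the estimate $m/(1+s)$ of $D$.
\end{remark}

\begin{remark}
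(Width) The average of $\omega^\top R\omega$ over $k$ fresh Gaussian vectors has conditional variance $2\|R\|_F^2/k$. Algorithm~1 matches this with $k=D$. For eigenvalues $k^{-2}$, the same precision by fresh vectors would take $50\%$ more products with $A$.
\end{remark}

\begin{remark}
(The condition cannot be dropped) If $A=I_{m+j}$ with $j$ fixed, then $D\to j$, $s=\mu$ and $\tau=j$. Hence $T\ge-(j-1)/\sqrt2$, and $T$ is not asymptotically normal.
\end{remark}

The coverage guarantee is an immediate consequence.

\begin{corollary}
If $D\to\infty$, Algorithm~1 has limiting coverage $1-\alpha$ for the trace-norm error of the Nystr\"om approximation, for $\tr A$, and for the squared Frobenius error of the randomized SVD.
\end{corollary}

\subsection{A Guarantee for Every Spectrum}

The quantity $D$ stays bounded when, for example, the eigenvalues decay geometrically with a fixed ratio. The standard error then remains reliable up to a constant.

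\begin{theorem}\label{th:all}
Along any sequence of pairs $(A,m)$ with $m\to\infty$,
\[
T=O_P(1)\qquad\text{and}\qquad\hat\sigma=O_P\Big(\frac{\tr R_1}{1+D}\Big).
\]
\end{theorem}

Thus for each $\alpha$ there is a constant $C_\alpha$ such that $\hat\tau\pm C_\alpha\hat\sigma$ covers $\tau$ with probability at least $1-\alpha$, for all large $m$ and every $A$ of rank greater than $m$. The proof is in Appendix~\ref{app:final}.

\subsection{Main Steps toward Theorem~\ref{th:main}}\label{sec:steps}

The proof has two parts: a finite-sample normal approximation under a stability condition, and a verification of that condition. Put
\[
P=m+s-\tau\mu,\qquad\sigma=\sqrt{2s(1+s)},\qquad L=\|S\|+\|R\|\,\|M\|,
\]
so that $T=P/\sigma$. The quantity $L$ bounds the derivative of $U$ with respect to $\Omega$.

\begin{proposition}\label{prop:stein}
There is an absolute constant $N_0$ with the following property. If $N-m\ge N_0$, then for every smooth compactly supported $h$ and every $\varepsilon\in(0,1)$,
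\[
\Big|\E h(T)-\int h\,d\Phi\Big|\le C_h\big\{\varepsilon+\Prob(L>\varepsilon\sigma)\big\},
\]
where $C_h$ depends only on $h$.
\end{proposition}

Stein's method requires the derivative of $P$ in the direction $U$ to be close to $\sigma^2$. This derivative involves several unobserved traces. In Appendix~\ref{app:stein} we show that it equals $\sigma^2+2\tr S^2$ plus a second Gaussian divergence, which another integration by parts removes.

To control $L$ we first locate the spectrum of $M$. Let $\nu=\tr(M^2)/\mu^2$.

\begin{lemma}\label{lem:equiv}
If $N-m\ge N_0$, then $\E\{\df(\mu)-m\}^2\le49$. If $D\to\infty$, then $\mu\simeq t_m$ and $\nu\simeq1/D$.
\end{lemma}

This is proved in Appendix~\ref{app:equiv}. In Appendix~\ref{app:stability} we delete two columns to bound one off-diagonal entry of each of $M$ and $S$. Rotation invariance turns these entrywise bounds into norm bounds, which give $L/\sigma=O_P(D^{-1/2})$.

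\section{Bias and Undercoverage of Leave-one-out Estimators}

The same expansions determine the limit laws of the existing estimators.

\begin{theorem}\label{th:loo}
Suppose that $D\to\infty$.
\begin{enumerate}
\item XNysTrace satisfies $(\hat t-\tr A)/\hat\sigma=T+o_P(1)$. In particular, $\hat t\pm z\hat\sigma$ has limiting coverage $1-\alpha$.
\item Its error estimate satisfies $\err/\hat\sigma\simeq\sqrt{D/m}$. Consequently,
\[
\Prob\big(|\hat t-\tr A|\le z\,\err\big)=2\Phi\big(z\sqrt{D/m}\big)-1+o(1).
\]
\item The leave-one-out estimator of the approximation error satisfies
\[
\frac{\bar a-\tau}{\hat\sigma}=T+\sqrt{\frac{1-D/m}{2}}+o_P(1).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:final}. The coverage figures in the introduction follow from part~2 and Remark~\ref{rem:examples}.

\begin{remark}
(When the correction matters) Under the hypothesis of the theorem, $\err$ is calibrated if and only if $D/m\to1$. Multiplying it by $\sqrt{1+s}$ calibrates it in every case. Part~3 shows that the cost of omitting one column is not negligible either. Unless $D/m\to1$, it is of the same order as the standard error.
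\end{remark}

\section{Discussion}

A Gaussian sketch contains enough information to estimate its own error and to calibrate that estimate. The effective sample size for this task is $D$, and treating it as $m$ produces the undercoverage in Theorem~\ref{th:loo}.

Our results have several limits. They concern independent Gaussian test vectors and a sketch size chosen in advance. They do not cover sparse or renormalized test vectors, power iterations, or the two-pass XTrace estimator. We give no rate in Theorem~\ref{th:main} and no numerical constant in Theorem~\ref{th:all}. Whether exact calibration is possible for bounded $D$ remains open.

\appendix

\section{Basic Identities}

Every quantity above depends only on the component of $\Omega$ in the range of $A$. We may therefore assume that $A$ is positive definite of size $N$.

\paragraph{Deleting columns.}
Let $\Omega_J$ and $U_J$ consist of the columns indexed by $J$. Block inversion gives
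\begin{equation}\label{eq:block}
M_{JJ}=(\Omega_J^\top R_J\Omega_J)^{-1},\qquad
U_J=R_J\Omega_JM_{JJ},\qquad
R=R_J-R_J\Omega_JM_{JJ}\Omega_J^\top R_J .
\end{equation}
So $R$ is the residual of $R_J$ sketched by $\Omega_J$, and $0\preceq R\preceq R_J$. For one column,
\begin{equation}\label{eq:one}
M_{ii}=1/a_i,\qquad S_{ii}=\|R_i\omega_i\|^2/a_i^2,\qquad\tr R_i-\tau=a_iS_{ii}.
\end{equation}

\paragraph{Derivatives.}
Write $\partial_V$ for the derivative with respect to $\Omega$ in the direction $V\in\mathbb R^{N\times m}$. Then
\begin{equation}\label{eq:deriv}
\partial_VM=-MV^\top U-U^\top VM,\quad
\partial_VU=RVM-UV^\top U,\quad
\partial_VR=-RVU^\top-UV^\top R .
\end{equation}
The divergence of a field is the trace of its derivative. To compute it, note that the linear map $V\mapsto XVY$ has trace $\tr X\tr Y$, and $V\mapsto XV^\top Y$ has trace $\tr(X^\top Y)$.

\paragraph{Integration by parts.}
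For a field $V=V(\Omega)$, the Gaussian divergence is $\delta(V)=\tr(\Omega^\top V)-\operatorname{div}V$. It satisfies
\begin{equation}\label{eq:ibp}
\E[\delta(V)\varphi]=\E[\partial_V\varphi]
\end{equation}
for all fields $V$ and functions $\varphi$ used below, provided $N-m\ge N_0$. Here is the justification. Each of them is locally Lipschitz on the set where $\Omega$ has full rank. Almost every coordinate line lies in this set, because any $N-1$ rows have rank $m$ almost surely. We have $1/\mu\le\lambda_1\|\Omega\|^2$, and $\Omega^\top U=I$ gives $1/s\le\|\Omega\|^2$. Hence $V$, $\varphi$ and their first derivatives are at most a finite constant times $(1+\|\Omega\|+\|M\|)^{k_0}$, with $k_0$ absolute. Finally, $\|M\|\le\lambda_N^{-1}\tr(\Omega^\top\Omega)^{-1}$, and each diagonal entry of $(\Omega^\top\Omega)^{-1}$ is the reciprocal of a $\chi^2_{N-m+1}$ variable. All terms are thus integrable if $N_0$ is a large enough absolute constant.

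\section{Proof of Proposition~\ref{prop:stein}}\label{app:stein}

\begin{proof}
\textbf{Part 1: two divergences.}
By \eqref{eq:deriv}, $\operatorname{div}U=\tau\mu-s$. Since $\Omega^\top U=I$, we get $P=\delta(U)$. Let $Z=U^\top RU\succeq0$. Then
\[
\partial_UP=2\{\tau\tr(MS)+\mu\tr Z+\tr(ZM)-\tr S^2\}.
\]
The field $US=UU^\top U$ has derivative
\[
\partial_V(US)=RVMS-UV^\top US+UMV^\top RU-UU^\top VS+UU^\top RVM-USV^\top U .
\]
Taking the trace of this map gives
\[
\delta(US)=s+s^2+2\tr S^2-\tau\tr(MS)-\mu\tr Z-\tr(ZM).
\]
Comparing the two formulas yields
\begin{equation}\label{eq:key}
\partial_UP=\sigma^2+2\tr S^2-2\delta(US).
\end{equation}

\textbf{Part 2: localization.}
Let $V_j=US^{j-1}$ and $\partial_j=\partial_{V_j}$ for $j=1,2$. From \eqref{eq:deriv},
\[
\|\partial_jM\|\le2L^j\|M\|,\quad\|\partial_jR\|\le2L^j\|R\|,\quad\|\partial_jS\|\le2L^j\|S\|,\quad|\partial_js|\le2L^js .
\]
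Hence $|\partial_j\log L|\le4L^j$ and $|\partial_j\log\sigma|\le2L^j$ almost everywhere. Define
\[
\chi=\min\big\{1,\ (2-L/(\varepsilon\sigma))_+\big\}.
\]
This equals $1$ when $L\le\varepsilon\sigma$ and $0$ when $L\ge2\varepsilon\sigma$, and $|\partial_j\chi|\le12L^j\mathbf 1\{L\le2\varepsilon\sigma\}$. Since $s\le\sigma$, each of
\begin{equation}\label{eq:small}
|\partial_j(\chi\sigma^{-j})|,\qquad
\chi\sigma^{-j}|\partial_j\log\sigma|,\qquad
\chi\sigma^{-j-1}|\partial_js|,\qquad
\chi\sigma^{-2}\tr S^2
\end{equation}
is at most an absolute constant times $\varepsilon$. Let $f$ be smooth with $f$ and $(1+|x|)f'(x)$ bounded. Apply \eqref{eq:ibp} with $\varphi=\chi\sigma^{-j}f(T)$, and use $\partial_jT=\partial_jP/\sigma-T\partial_j\log\sigma$. We obtain
\begin{equation}\label{eq:local}
\E\big[\delta(V_j)\chi\sigma^{-j}f(T)\big]=\E\big[\chi\sigma^{-j-1}f'(T)\,\partial_jP\big]+O(\varepsilon),
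\end{equation}
with a constant depending only on $f$.

\textbf{Part 3: the second divergence is negligible.}
Put
\[
\Gamma_j=\partial_j(P-s)=2\tau\tr(MS^j)+2\mu\tr(ZS^{j-1}).
\]
The matrices $M,S,Z$ are positive semidefinite, so $0\le\Gamma_2\le L\Gamma_1$. Taking $j=2$ and $f=1$ in \eqref{eq:local} shows that $\E[\delta(US)\chi\sigma^{-2}]=O(\varepsilon)$. By \eqref{eq:key} and \eqref{eq:small},
\[
\E[\chi\sigma^{-2}\Gamma_1]=\E\chi+O(\varepsilon)=O(1).
\]
Therefore $\E[\chi\sigma^{-3}|\partial_2P|]\le2\varepsilon\,\E[\chi\sigma^{-2}\Gamma_1]+O(\varepsilon)=O(\varepsilon)$. So for $j=2$ the left side of \eqref{eq:local} is $O(\varepsilon)$ for every admissible $f$.

\textbf{Conclusion.}
Let $f$ be the bounded solution of $f'(x)-xf(x)=h(x)-\int h\,d\Phi$. In each tail it is a constant multiple of the Mills ratio, so both $f$ and $f'$ are admissible in \eqref{eq:local}. Use \eqref{eq:local} with $j=1$, then \eqref{eq:key}, and then Part~3 for $f'$:
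\[
\E[\chi Tf(T)]=\E[\chi f'(T)]-2\E[\delta(US)\chi\sigma^{-2}f'(T)]+O(\varepsilon)=\E[\chi f'(T)]+O(\varepsilon).
\]
Thus $\E[\chi\{h(T)-\int h\,d\Phi\}]=O(\varepsilon)$. Removing $\chi$ costs at most $2\|h\|_\infty\Prob(L>\varepsilon\sigma)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:equiv}}\label{app:equiv}

The function $x(1-x)$ is $1$-Lipschitz on $[0,1]$, and every summand of $\df$ increases with $t$. Hence
\begin{equation}\label{eq:lip}
|d(t)-D|\le|\df(t)-m| .
\end{equation}
Since $d(t)$ is the derivative of $\df$ with respect to $\log t$, it follows that
\begin{equation}\label{eq:logt}
|\df(t)-m|\le D/2\quad\Longrightarrow\quad d(t)\ge D/2\ \text{ and }\ |\log(t/t_m)|\le2|\df(t)-m|/D .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
\textbf{Part 1: a family of identities.}
Let $K=(I+\mu A)^{-1}$, $\mu_k=\tr M^k$ and $\Theta_{k,j}=\tr(M^kU^\top A^jK^{j+1}U)$. We have $A^jK^{j+1}\preceq\mu^{-j-1}A^{-1}$ and $U^\top A^{-1}U=M$, so
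\begin{equation}\label{eq:theta}
0\le\Theta_{k,j}\le\mu_{k+1}/\mu^{j+1}.
\end{equation}
Temporarily replace $M$ by $(\Omega^\top A\Omega+\theta I)^{-1}$ in all definitions, with $R=A-U\Omega^\top A$. The formulas \eqref{eq:deriv} remain valid and give
\[
\operatorname{div}(KU)=\mu\tr(KR)-e,\qquad e=\Theta_{0,0}-2\Theta_{1,1}.
\]
Also $\tr(\Omega^\top KU)-\mu\tr(KR)=\tr(\Omega^\top U)-\df(\mu)$, because $(I+\mu A)K=I$. Therefore
\begin{equation}\label{eq:family}
\delta(KU)=m-\theta\mu-\df(\mu)+e .
\end{equation}
We use this identity and its $\theta$-derivative, denoted by a dot, only at $\theta=0$.

\textbf{Part 2: the differentiated identity.}
We have $\dot M=-M^2$, $\dot U=-UM$ and $\dot K=\mu_2AK^2$. Hence
\[
\dot\Theta_{k,j}=-(k+2)\Theta_{k+1,j}+(j+1)\mu_2\Theta_{k,j+1},
\]
and \eqref{eq:theta} gives $|\dot e|\le13\nu\mu$. Let $W=\mu^{-1}(\dot KU+K\dot U)$. By \eqref{eq:deriv} and \eqref{eq:theta},
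\[
|\partial_W\mu_k|=\frac{2k}{\mu}\,|\Theta_{k+1,0}-\mu_2\Theta_{k,1}|\le2k\nu\mu_k ,
\]
where we used $\mu_{k+2}\le\mu_k\mu_2$ and $\mu_{k+1}\le\mu_k\mu$. Put $\Lambda=d(\mu)\nu$. Differentiating \eqref{eq:family} gives
\[
\delta(W)=\Lambda-1+\dot e/\mu+\partial_W\log\mu .
\]
Since $|td'(t)|\le d(t)$, we conclude that
\begin{equation}\label{eq:W}
|\delta(W)-(\Lambda-1)|\le15\nu,\qquad|\partial_W\log\Lambda|\le10\nu .
\end{equation}
As $\E\delta(W)=0$ and $\nu\le1$, this implies $\E\Lambda\le16$.

\textbf{Part 3: concentration.}
Let $\Delta=\df(\mu)-m$. By \eqref{eq:family}, $\Delta=e-\delta(KU)$ with $|e|\le2$. Moreover $-\partial_{KU}\Delta=2\df'(\mu)\Theta_{1,0}\le2\Lambda$. By \eqref{eq:ibp},
\[
\E\Delta^2\le2\E|\Delta|+32,
\]
so $\E\Delta^2\le49$.

Now let $D\to\infty$, which forces $N-m\to\infty$. By \eqref{eq:lip} and \eqref{eq:logt}, $d(\mu)\simeq D$ and $\mu\simeq t_m$. Then $\nu=\Lambda/d(\mu)\to0$ in probability, and hence in mean. Apply \eqref{eq:ibp} to $W$ and $\varphi=(\Lambda-1)/(\Lambda+1)$. By \eqref{eq:W},
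\[
\E\frac{(\Lambda-1)^2}{\Lambda+1}\le20\,\E\nu\to0 .
\]
Thus $\Lambda\to1$ in probability, and $\nu\simeq1/D$.
\end{proof}

\section{Stability of the Sketch}\label{app:stability}

\subsection{Consequences of Rotation Invariance}

Let $q=\sum_kw_kg_k^2$, where the $g_k$ are independent standard normals, $\sum_kw_k=1$ and $0\le w_k\le1/\ell$. Concavity of the logarithm gives
\begin{equation}\label{eq:laplace}
\E e^{-tq}=\prod_k(1+2tw_k)^{-1/2}\le(1+2t/\ell)^{-\ell/2},\qquad t\ge0.
\end{equation}
Taking $\ell=1$ shows that $1/q$, like $q$, is tight uniformly over all weights. If $\ell>2k$, integrating \eqref{eq:laplace} against $t^{k-1}$ gives $\E q^{-k}\le C_{k,\ell}$.

Let $\mathcal I$ be the $\sigma$-field generated by $\Omega\Omega^\top$. The matrix $R$ and the spectra of $M$ and $S$ are $\mathcal I$-measurable. Given $\mathcal I$, each of $M$ and $S$ is distributed as a fixed matrix conjugated by a Haar orthogonal matrix.

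\begin{lemma}\label{lem:rotation}
Let $X\in\{M,S\}$, $X^\circ=X-(\tr X/m)I$ and $b_X=\|X^\circ\|_F/m$.
\begin{enumerate}
\item For $k\ge1$ and all $i,j$, $\E[|X^\circ_{ij}|^k\mid\mathcal I]\le C_kb_X^k$. Also $\E[(X^\circ_{11})^2\mid\mathcal I]=2mb_X^2/(m+2)$.
\item If $\beta>0$ is $\mathcal I$-measurable and $X_{12}=O_P(\beta)$, then $b_X=O_P(\beta)$.
\item The ratio $mX_{11}/\tr X$ and its reciprocal are tight, uniformly over $(A,m)$. On the event $\|X\|\le\tr X/(5k)$, the conditional $k$th moment of the reciprocal is at most $C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\mathcal I$, $X^\circ_{11}$ is distributed as $g^\top X^\circ g/\|g\|^2$ for an independent standard normal $g\in\mathbb R^m$. This ratio is independent of $\|g\|$. The numerator is a centered Gaussian quadratic form, with variance $2\|X^\circ\|_F^2$ and $k$th absolute moment at most $C_k\|X^\circ\|_F^k$. Since $\E\|g\|^4=m(m+2)$ and $\E\|g\|^{2k}\ge m^k$, part~1 holds on the diagonal. Polarization gives the off-diagonal bound.

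Summing the second moments of all entries gives $\E[X_{12}^2\mid\mathcal I]=m^2b_X^2/\{(m-1)(m+2)\}\ge8b_X^2/9$. By the Paley--Zygmund inequality, $\Prob(|X_{12}|\ge b_X/2\mid\mathcal I)$ is at least a positive absolute constant. This proves part~2.

Finally, $mX_{11}/\tr X$ is conditionally distributed as $q/(\|g\|^2/m)$, with weights proportional to the eigenvalues of $X$. Part~3 follows from \eqref{eq:laplace} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Deleting One or Two Columns}

For the rest of this appendix assume $D\to\infty$, so that $m\to\infty$. Let $\rho=\|R\|_F^2/\tau^2$.

We use one published bound. For a matrix $B$ with singular values $\sigma_j$, and a Gaussian sketch with $k+p$ columns, where $k,p\ge2$ and $k+p$ is at most the smaller dimension of $B$, \citet[Theorem~10.6]{hmt} prove
\[
\E\|B-QQ^\top B\|\le\Big(1+\sqrt{\frac k{p-1}}\Big)\sigma_{k+1}+\frac{\mathrm e\sqrt{k+p}}p\Big(\sum_{j>k}\sigma_j^2\Big)^{1/2}.
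\]
For $k=p$ the right side is at most $7\|B\|_F/\sqrt p$.

\begin{lemma}\label{lem:residual}
We have $\tau\simeq m/t_m\simeq m/\mu$ and $\|R\|=O_P(\tau/D)$. In particular, $\rho=O_P(1/D)$.
\end{lemma}

\begin{proof}
Append an independent column $\omega$, and mark the enlarged sketch by a superscript $+$. By \eqref{eq:logt} and Lemma~\ref{lem:equiv}, $\mu^+\simeq t_m$ and $\nu^+\to0$ in probability. Lemma~\ref{lem:rotation}(1) and \eqref{eq:one} then give
\[
\omega^\top R\omega=1/M^+_{m+1,m+1}\simeq m/t_m .
\]
Let $w_1\ge w_2\ge\cdots$ be the eigenvalues of $t_mR/m$. We have shown that $q=\sum_kw_kg_k^2\to1$ in probability, where the $g_k$ are standard normals independent of $R$. If $w_1\ge\eta>0$, conditioning on everything but $g_1$ gives $\Prob(|q-1|\le\eta/8\mid R)\le1/2$. Hence $w_1\to0$ in probability. The conditional variance of $q$ is at most $2w_1\sum_kw_k$, so
\[
q=\sum_kw_k+o_P\Big(\big(\textstyle\sum_kw_k\big)^{1/2}\Big).
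\]
This forces $\sum_kw_k\to1$ in probability, which is the first claim.

Let $p=\lfloor D/4\rfloor$, and let $R'$ be the residual of the first $m-2p$ columns. By \eqref{eq:logt}, the first claim applies to this smaller sketch and gives $\tr R'=O_P(\tau)$. By \eqref{eq:block}, $\|R\|^{1/2}$ is the spectral error of a randomized SVD of $(R')^{1/2}$ with $2p$ independent columns. The quoted bound gives $\|R\|=O_P(\tr R'/p)=O_P(\tau/D)$. Finally, $\rho\le\|R\|/\tau$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $J=\{1,2\}$. Then
\[
\tr(R_J-R)=O_P(\rho\tau)=o_P(\|R\|_F),\qquad b_M=O_P(\sqrt\rho/\tau),\qquad b_S=O_P(\sqrt\rho/D).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:residual} for $m-2$ columns and \eqref{eq:logt} give $\tr R_J\simeq\tau$ and $\|R_J\|=O_P(\tau/D)$. Hence $\|R_J\|_F=o_P(\tau)$. Put $G=\Omega_J^\top R_J\Omega_J$ and $H=\Omega_J^\top R_J^2\Omega_J$. Since $R_J$ is independent of $\Omega_J$,
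\[
G=(\tr R_J)I+O_P(\|R_J\|_F),\qquad\|H\|=O_P(\|R_J\|_F^2),\qquad H_{12}=O_P(\|R_J\|\,\|R_J\|_F).
\]
By \eqref{eq:block},
\[
\|R_J-R\|_F\le\tr(R_J-R)=\tr(G^{-1}H)=O_P(\|R_J\|_F^2/\tau)=o_P(\|R_J\|_F).
\]
So $\|R_J\|_F\simeq\|R\|_F=\tau\sqrt\rho$, and the first claim follows. Next, $M_{JJ}=G^{-1}=\tau^{-1}\{I+O_P(\sqrt\rho)\}$ and $S_{JJ}=G^{-1}HG^{-1}$. Therefore
\[
M_{12}=O_P(\sqrt\rho/\tau),\qquad S_{12}=O_P(\sqrt\rho/D+\rho^{3/2})=O_P(\sqrt\rho/D).
\]
Apply Lemma~\ref{lem:rotation}(2).
\end{proof}

\subsection{Averages over Columns}

Write $\avg\zeta=m^{-1}\sum_i\zeta_i$. Every array below is permuted when the columns of $\Omega$ are permuted, so its entries are identically distributed. Call an array \emph{tame} if $\avg{|\zeta|^k}=O_P(1)$ for each fixed $k\ge1$. Sums and products of tame arrays are tame. Call a tame array \emph{negligible} if $\zeta_1=o_P(1)$. A negligible array has $\avg{|\zeta|^k}=o_P(1)$. Indeed, $\E\avg{\min(|\zeta|,1)^2}\to0$, and the Cauchy--Schwarz inequality applies to the bound $|\zeta|^k\le\min(|\zeta|,1)(1+|\zeta|^k)$.

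Define
\[
x_i=\frac{a_i-\tr R_i}{\|R_i\|_F},\quad
y_i=\frac{\|R_i\omega_i\|^2}{\|R_i\|_F^2},\quad
\eta_i=\frac{mS_{ii}}s,\quad
v_i=\frac1{\sqrt\rho}\Big(\frac{mM_{ii}}\mu-1\Big),\quad
r_i=\frac\mu{mM_{ii}}.
\]
Note that $\avg\eta=1$, $\avg v=0$ and $r_i=1/(1+\sqrt\rho\,v_i)$.

\begin{lemma}\label{lem:averages}
These five arrays are tame, and $v+x$ and $r-1$ are negligible. Moreover,
\[
\avg x=o_P(1),\qquad\avg{x^2}\simeq2,\qquad s\simeq m\rho,\qquad\nu-1/m\simeq\rho .
\]
\end{lemma}

\begin{proof}
\textbf{Part 1: tameness.}
Conditionally on $R_i$, the variables $x_i$ and $y_i$ are normalized Gaussian quadratic forms, so each of their moments is bounded by a constant. Lemma~\ref{lem:rotation}(1) covers $\eta$, since $b_S\le s/m$. It covers $v$ as well, since $mb_M/\mu=O_P(\sqrt\rho)$ by Lemmas~\ref{lem:residual} and~\ref{lem:two}. Lemma~\ref{lem:rotation}(3) covers $r$, since $\|M\|/\mu\le\sqrt\nu=o_P(1)$. As $\rho=o_P(1)$, the array $r-1$ is negligible.

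\textbf{Part 2: laws of large numbers.}
For $i\in J=\{1,2\}$, define $\tilde x_i,\tilde y_i$ by replacing $R_i$ with $R_J$. We have $R\preceq R_i\preceq R_J$, so Lemma~\ref{lem:two} gives
\[
\Big\|\frac{R_i}{\|R_i\|_F}-\frac{R_J}{\|R_J\|_F}\Big\|_F=o_P(1).
\]
Both matrices are functions of the columns other than $\omega_i$. Hence $x_i-\tilde x_i$ and $y_i-\tilde y_i$ tend to zero in probability, and by the moment bounds in every $L^k$. Given $R_J$, the pairs $(\tilde x_1,\tilde y_1)$ and $(\tilde x_2,\tilde y_2)$ are independent, and $\tilde x_i,\tilde x_i^2,\tilde y_i$ have means $0,2,1$. Thus in each of the arrays $x$, $x^2-2$ and $y-1$, the entries have mean zero and covariances tending to zero. By Chebyshev's inequality, $\avg x=o_P(1)$, $\avg{x^2}\simeq2$ and $\avg y\simeq1$.

\textbf{Part 3: the trace of $S$.}
By Lemma~\ref{lem:two},
\begin{equation}\label{eq:a1}
a_1=\tau\{1+\sqrt\rho\,(x_1+o_P(1))\}.
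\end{equation}
Then \eqref{eq:one} gives $\eta_1\simeq\gamma y_1$ with $\gamma=m\rho/s$. Since $\eta_1$ and $1/y_1$ are tight, $\gamma=O_P(1)$. So $\eta-\gamma y$ is negligible, and averaging gives $\gamma\simeq1$.

\textbf{Part 4: the diagonal of $M$.}
Put $c=m/(\mu\tau)\simeq1$ and $\beta=(c-1)/\sqrt\rho$. From $1+\sqrt\rho\,v_1=c\tau/a_1$ and \eqref{eq:a1},
\[
v_1=\beta-x_1+o_P(1).
\]
Hence $\beta=O_P(1)$ and $v+x-\beta$ is negligible. Averaging gives $\beta=o_P(1)$. So $v+x$ is negligible and $\avg{v^2}\simeq2$.

Finally, let $\kappa=\rho/(\nu-1/m)$, which is $\mathcal I$-measurable. Since $\nu-1/m=(mb_M/\mu)^2$, Lemma~\ref{lem:rotation}(1) shows that $\kappa\avg{v^2}$ has conditional mean $2m/(m+2)$ and bounded second moment. Thus $\kappa=O_P(1)$ and $\kappa\avg{v^2}-2\kappa=o_P(1)$. On each event $\{\kappa\le C\}$ this convergence holds in $L^1$. Taking conditional expectations gives $\kappa\simeq1$.
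\end{proof}

\section{Proofs of Theorems~\ref{th:main}, \ref{th:all} and~\ref{th:loo}}\label{app:final}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{lem:equiv} and~\ref{lem:averages} give
\[
1+s\simeq1+m\rho\simeq m\nu\simeq m/D,\qquad\sigma^2\simeq2m^2\rho/D .
\]
Together with $\mu\tau\simeq m$, these give the first two statements in \eqref{eq:scales}. The third follows from $\sigma=(1+s)\sqrt{2s/(1+s)}$ and $s/(1+s)=1-D/m+o_P(1)$.

For $X\in\{M,S\}$ we have $\|X\|\le\tr X/m+mb_X$. Lemmas~\ref{lem:residual} and~\ref{lem:two}, with $\|R\|\le\tau\sqrt\rho$, then give
\[
\|S\|=O_P(\rho+m\sqrt\rho/D),\qquad\|R\|\,\|M\|=O_P(\sqrt\rho+m\sqrt\rho/D).
\]
Since $D\le m$, we get $L=O_P(m\sqrt\rho/D)=O_P(\sigma/\sqrt D)$. Apply Proposition~\ref{prop:stein}, pass to the limit, and let $\varepsilon\to0$. This shows that $T$ converges in law to the standard normal. The distribution functions converge uniformly because $\Phi$ is continuous.
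\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
It suffices to treat subsequences on which $D\to\infty$ or $D$ is bounded. Theorem~\ref{th:main} covers the first case, since $\tau\le\tr R_1$. Assume that $D$ is bounded, and put $\rho_1=\|R_1\|_F^2/(\tr R_1)^2$.

By \eqref{eq:laplace} and Lemma~\ref{lem:rotation}(3), the variables $a_1/\tr R_1$, $y_1$, $mM_{11}/\mu$ and $mS_{11}/s$ are tight, and so are their reciprocals. With \eqref{eq:one} this gives
\[
\frac{\tau\mu}m=O_P(1),\qquad\frac ms=O_P(1/\rho_1),\qquad\frac{1+s}\mu=O_P(a_1+a_1S_{11})=O_P(\tr R_1).
\]
The last bound proves the claim about $\hat\sigma$. Since $\sigma\ge s$, the first two give
\[
|T|\le1+(m+\tau\mu)/s=O_P(1/\rho_1).
\]
It remains to show that $1/\rho_1$ is tight.

Suppose not. Along a subsequence there are $c>0$ and $\varepsilon_m\to0$ such that $\mathcal E=\{\rho_1\le\varepsilon_m\}$ has probability at least $c$. Since $\rho_1\ge1/(N-m+1)$, we have $N-m\to\infty$. Fix $j$, append $j$ independent columns, and mark the enlarged sketch by $+$. Deleting the columns in $J=\{1,m+1,\dots,m+j\}$ leaves the residual $R_1$. On $\mathcal E$,
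\[
\Omega_J^\top R_1\Omega_J=(\tr R_1)\{I+o_P(1)\},
\]
so $M_{11}^+/M_{11}=1+o_P(1)$ on $\mathcal E$, by \eqref{eq:block}. Now apply Lemma~\ref{lem:rotation}(3) and the first part of Lemma~\ref{lem:equiv} to both sketches. There is a constant $C$, depending on $c$ but not on $j$, such that for all large $m$ the inequalities
\[
\mu^+\le C\mu,\qquad|\df(\mu)-m|\le C,\qquad|\df(\mu^+)-m-j|\le C
\]
hold together with positive probability. By concavity of $\df$ and \eqref{eq:lip}, they imply
\[
j-2C\le\df(\mu^+)-\df(\mu)\le C\,d(\mu)\le C(D+C).
\]
This is false for large $j$, because $D$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loo}]
We have $a_i=mr_i/\mu$ and $r_i=1-\sqrt\rho\,v_i+\rho v_i^2r_i$. Since $\avg v=0$, Lemma~\ref{lem:averages} gives
\[
\mu\bar a=m+m\rho\avg{v^2r}=m+2s+o_P(s).
\]
Hence $(\bar a-\tau)/\hat\sigma=T+s/\sigma+o_P(1)$. By \eqref{eq:scales}, $s/\sigma=\sqrt{(1-D/m)/2}+o_P(1)$, which proves part~3.

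By \eqref{eq:one},
\[
\hat t_i=\tr\hat A+a_i(1-S_{ii})=\tr\hat A+(m-s\eta_i)r_i/\mu .
\]
Since $\avg{\eta r}\simeq1$, we get $\mu(\hat t-\tr\hat A)=m+s+o_P(s)$. As $s\le\sigma$, this proves part~1.

The same formula gives
\[
\frac{\mu(\hat t_i-\tr\hat A)-m}{m\sqrt\rho}=-v_ir_i-\frac{s}{m\sqrt\rho}\,\eta_ir_i .
\]
Here $s/(m\sqrt\rho)\simeq\sqrt\rho=o_P(1)$, so the right side differs from $x_i$ by a negligible array. Its sample variance therefore tends to $2$ in probability. By \eqref{eq:xnys},
\[
\err^{\,2}\simeq\frac{2m\rho}{\mu^2}\simeq\frac{2s}{\mu^2}=\frac{\hat\sigma^2}{1+s}\simeq\frac Dm\,\hat\sigma^2 .
\]
The coverage formula follows from part~1 and Theorem~\ref{th:main}.
\end{proof}

\end{document}
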